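\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\std}{\xi_{std}}

\begin{document}

\title[Boundary twists and symplectic fillings]{Boundary twists, stabilized knots,\\ and symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Plamenevskaya and Van Horn-Morris that a virtually overtwisted $L(p,1)$ has only one symplectic filling, up to deformation and blow-up. Starting from Wendl's theorem, we find one boundary twist that occurs in every positive factorization of the monodromy. Deleting it leaves an open book for the standard $S^3$, and the other vanishing cycles never have to be identified.
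\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,\phi)$ be an open book supporting a contact 3-manifold $(Y,\xi)$. A \emph{positive factorization} is an expression $\phi=D_{c_1}\cdots D_{c_m}$ in right-handed Dehn twists about homologically non-trivial curves. It determines a Lefschetz fibration over the disk with fiber $\Sigma$ and vanishing cycles $c_1,\dots,c_m$. The total space has a compatible symplectic structure, unique up to deformation, which can be chosen to make it a Stein filling of $(Y,\xi)$; see \cite{AO,Pl} and \cite[Theorem 1.24]{LVW}. When the page has genus zero, this construction accounts for all fillings.

\begin{theorem}[Wendl {\cite[Theorem 1]{We}}]\label{wendl}
If $\Sigma$ is planar, then each strong filling of $(Y,\xi)$ is, up to symplectic deformation, a blow-up of the Lefschetz fibration of some positive factorization of $\phi$. For a minimal filling, in particular for a Stein filling, no blow-up is needed.
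\end{theorem}

Our purpose is to simplify the passage from this theorem to the following one.

\begin{theorem}[Plamenevskaya--Van Horn-Morris \cite{PV}]\label{main}
Let $\xi$ be a tight, virtually overtwisted contact structure on $L(p,1)$. Up to symplectic deformation, $(L(p,1),\xi)$ has exactly one Stein filling, and each of its weak symplectic fillings is this filling or a blow-up of it.
\end{theorem}

The fillings of $(S^3,\std)$ and of the universally tight $L(p,1)$ had been classified earlier \cite{Gr,El1,McD}. We know of three previous approaches to the virtually overtwisted case. In \cite{PV}, a computation in the abelianized mapping class group determines all but two of the vanishing cycles. One of the two is then viewed as a knot in $S^3$ and recognized by means of Kirby calculus, the surgery characterization of the unknot from monopole Floer homology \cite{KMOS}, and the classification of Legendrian unknots \cite{EF}. Kaloti \cite{Ka} instead determines the two curves on the page, using right-veering diffeomorphisms and the characterization of the lantern relation due to Margalit and Hamidi-Tehrani \cite{Ma,HT}; see also \cite{KL}. Christian and Menke \cite{CM} replace Theorem~\ref{wendl} by a holomorphic curve argument of their own, which splits a filling along a convex torus. Their method has since been applied to all lens spaces \cite{CL,ER}.

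In both of the proofs based on open books, the hard step concerns the two undetermined curves. We show that this step can be omitted. As in \cite{PV}, we delete one twist so as to see the filling as a ball with one 2-handle. However, we delete a twist that is \emph{parallel to the boundary of the page}. The attaching circle is then a push-off of a binding component, so it is the same for every factorization. The remaining twists, whatever they are, describe a filling of $(S^3,\std)$, which must be the ball. No knot has to be recognized, and we use no presentation of the mapping class group and no lantern relation. With no extra work, the argument gives the following.

\begin{theorem}\label{general}
Let $K$ be a Legendrian knot on a page of a planar open book supporting $(S^3,\std)$. Let $(Y,\xi)$ be the result of Legendrian surgery on $S_+S_-(K)$, the knot $K$ stabilized once with each sign. Up to symplectic deformation, $(Y,\xi)$ has exactly one Stein filling, and each of its strong fillings is this filling or a blow-up of it.
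\end{theorem}

We claim novelty only for the proof. The formulation in terms of $S_+S_-(K)$, and the idea of reducing to the fillings of $S^3$, come from \cite{CM}, where uniqueness of the exact filling is proved for every $K$. The homological count in Lemma~\ref{twist} is a reduced form of the multiplicity counts of \cite{PV,Ka}.

\section{Stabilized knots and fillings of $L(p,1)$}

Let $O=S^3\cap\mathbb R^2\subset\mathbb C^2$ be the standard Legendrian unknot. According to Giroux and Honda \cite{Gi1,Ho}, the tight contact structures on $L(p,1)$ are the Legendrian surgeries on the knots $S_+^rS_-^s(O)$ with $r+s=p-2$, and the virtually overtwisted ones are those with $r,s\geq1$. We begin by putting such knots on planar pages.

\begin{convention}
A \emph{Giroux form} for an open book is a contact form $\alpha$ such that $\alpha$ is positive on the binding and $d\alpha$ is positive on the interiors of the pages. A \emph{Legendrian realization} of a curve $c\subset\Sigma$, or a Legendrian knot on a page, is a copy of $c$ on a page together with a Giroux form that vanishes on its tangent vectors. Contactomorphisms preserve coorientations. Two fillings are \emph{deformation equivalent} if, after a diffeomorphism, they are joined by a path of fillings. For a boundary component $u$ of $\Sigma$, we write $D_u$ for the twist about a curve parallel to $u$.
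\end{convention}

We use three standard operations; see \cite[Section 2 and Lemma 3.3]{Et1} or \cite{Et2}.
\begin{enumerate}[(a)]
\item \emph{Stabilizing an open book.} Attach a 1-handle to the page, and multiply the monodromy by the positive twist about any curve that crosses its cocore once. The supported contact manifold does not change.
\item \emph{Legendrian surgery.} Surgery on a Legendrian knot $L$ on a page multiplies the monodromy by $D_L$.
\item \emph{Stabilizing a knot.} Given a Legendrian knot $K$ on a page, choose an embedded arc from $K$ to a boundary component $u'$, with interior disjoint from $K$. Drill a small hole $u$ centered on this arc, in a collar of $u'$ where the monodromy is the identity, and multiply the monodromy by $D_u$. This is a case of (a), in which the cocore is the piece of the arc between $u$ and $u'$. Push $K$ along the other piece and over the hole, so that it crosses the cocore once. The new curve realizes $S_+(K)$ or $S_-(K)$, according to the side of $K$ on which the arc lies.
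\end{enumerate}
The knot $O$ lies on an annular page of the open book $\arg(z_1^2+z_2^2)$, and (c) keeps pages planar. Hence every stabilization of $O$ lies on a planar page.

Now let $K$ lie on a page of any planar open book $(\Sigma_0,\phi_0)$ for $(S^3,\std)$. By Stokes' theorem $K$ does not bound a disk in the page, so there are boundary components $u'$ and $v'$ on opposite sides of $K$. Apply (c) along disjoint arcs from $K$ to $u'$ and to $v'$. We obtain a planar page $\Sigma$ with two new holes $u$ and $v$, cocores $x$ from $u$ to $u'$ and $y$ from $v$ to $v'$, and a curve $L$ realizing $S_+S_-(K)$. By (b), the surgered manifold $(Y,\xi)$ has monodromy
$$
\Phi=\phi_0\,D_L\,D_v\,D_u .
$$
Here $\phi_0$ is the identity near $x$ and $y$, and $L$ crosses each of these arcs once. The curve $L$ divides the boundary components of $\Sigma$ into two sets $U$ and $V$. Since $u'$ and $v'$ are on opposite sides, we can name these sets so that
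\begin{equation}\label{sides}
u,\,v'\in U,\qquad v,\,u'\in V .
\end{equation}

\begin{lemma}\label{twist}
The twist $D_u$ occurs in every positive factorization of $\Phi$.
\end{lemma}

The tool for the proof is the classical variation map. Let $\Map\Sigma$ be the mapping class group of $\Sigma$ relative to the boundary. The components of $\partial\Sigma$ other than $u'$, with their boundary orientations, form a basis of $H_1(\Sigma)$. In particular $\Map\Sigma$ acts trivially on $H_1(\Sigma)$, and so
$$
\var\colon\Map\Sigma\to H_1(\Sigma),\qquad \var(\phi)=[\phi(x)-x],
$$
is a homomorphism. Define the \emph{$u$-side} of a simple closed curve to be the set of boundary components lying on the same side of it as $u$, and define its $v$-side likewise. For a set $A$ of boundary components, let $[A]$ be the sum of their classes. A twist $D_c$ adds a copy of $\pm c$ to $x$ at each crossing, according to the sign of the crossing. Hence, for one of the two orientations of $x$,
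$$
\var(D_c)=
\begin{cases}
[A] & \text{if $c$ separates $u$ from $u'$ and has $u$-side $A$,}\\
0 & \text{if $c$ does not separate $u$ from $u'$.}
\end{cases}
$$

\begin{proof}[Proof of Lemma \ref{twist}]
Since $\phi_0$ and $D_v$ fix $x$, we have $\var(\Phi)=[U]+[u]$. Given a positive factorization, let $A_1,\dots,A_l$ be the $u$-sides of those of its curves that separate $u$ from $u'$. Then
$$
[A_1]+\dots+[A_l]=[U]+[u].
$$
None of these sets contains $u'$, so we may compare coefficients. The coefficient of $u$ gives $l=2$, and the others give
$$
A_1\cup A_2=U,\qquad A_1\cap A_2=\{u\}.
$$
Thus a curve of the factorization that separates $u$ from $u'$ has its $u$-side in $U$. By the same argument with the arc $y$, one that separates $v$ from $v'$ has its $v$-side in $V$.

By \eqref{sides}, one of the two sets, say $A_1$, contains $v'$, and it does not contain $v$. The corresponding curve therefore separates $v$ from $v'$, so its $v$-side, the complement of $A_1$, lies in $V$. This forces $A_1=U$, and hence $A_2=\{u\}$. As $\Sigma$ is planar, the curve with $u$-side $\{u\}$ is parallel to $u$.
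\end{proof}

\begin{lemma}\label{sphere}
Let $\Psi=\Phi D_u^{-1}$. Then $(\Sigma,\Psi)$ supports $(S^3,\std)$.
\end{lemma}

\begin{proof}
Stabilize $(\Sigma_0,\phi_0)$ using the handle with cocore $y$ and the twist $D_v$. Then stabilize using the handle with cocore $x$ and the twist $D_L$, which is allowed because $L$ crosses $x$ once. The resulting monodromy is $\phi_0D_vD_L=\Psi$.
\end{proof}

We also need to know that a curve on a page determines its Legendrian realization. This follows by watching the curve during Giroux's proof that an open book determines its contact structure \cite{Gi2,Et2}.

\begin{lemma}\label{realize}
Any two Legendrian realizations of a curve $c$ in an open book $(\Sigma,\phi)$ are related by a contactomorphism.
\end{lemma}

\begin{proof}
The triple $(\Sigma,\phi,c)$ determines the manifold, the open book and the curve up to diffeomorphism. So we must compare two Giroux forms $\alpha_0,\alpha_1$ for one open book, both vanishing on $Tc$. Put $\alpha_t=(1-t)\alpha_0+t\alpha_1$, and let $\theta$ be the fibration. Take a tubular neighborhood of the binding, with cylindrical coordinates $(z,\rho,\theta)$, on which $\alpha_t(\partial_z)>0$ for all $t\in[0,1]$. Let $\eta=f\,d\theta$, where $f=f(\rho)$ is non-decreasing, equals $\rho^2$ near the binding, and is constant outside the neighborhood. Then
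$$
(\alpha_t+R\eta)\wedge d(\alpha_t+R\eta)=\alpha_t\wedge d\alpha_t+R\,(\eta\wedge d\alpha_t+\alpha_t\wedge d\eta).
$$
Both terms in the last bracket are non-negative. The first is positive off the binding, and the second is positive on it. For large $R$, the broken line through $\alpha_0$, $\alpha_0+R\eta$, $\alpha_1+R\eta$, $\alpha_1$ therefore consists of contact forms. They all vanish on $Tc$, because $\theta$ is constant on $c$. Gray stability and the Legendrian isotopy extension theorem \cite[Sections 2.2 and 2.6]{Ge} now give the contactomorphism.
\end{proof}

Finally, recall how the filling associated to a factorization is built from Weinstein handles \cite{Wei}.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item Up to deformation, the Lefschetz fibration of a positive factorization $D_{c_1}\cdots D_{c_m}$ is obtained from a Stein filling with boundary open book $(\Sigma,D_{c_1}\cdots D_{c_{m-1}})$ by attaching a Weinstein 2-handle along a Legendrian realization of $c_m$. See \cite{AO,Pl} and \cite[Section 6]{GP}.
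\end{enumerate}
Handles can be attached in families, so deforming the filling together with the Legendrian attaching circle changes the result only by a deformation.

\begin{proof}[Proof of Theorem \ref{general}]
The Legendrian surgery provides a Stein filling of $(Y,\xi)$. By Theorem~\ref{wendl}, it remains to show that the Lefschetz fibrations $X_0$ and $X_1$ of any two positive factorizations of $\Phi$ are deformation equivalent.

By Lemma~\ref{twist}, both factorizations contain $D_u$. Its curve is disjoint from the other vanishing cycles, so we can move it to the last position without changing the fibration. In both cases the preceding twists multiply to $\Psi$. By (d), $X_i$ is obtained from a Stein filling $W_i$ with boundary open book $(\Sigma,\Psi)$ by attaching a handle along a Legendrian realization $\Lambda_i$ of the curve parallel to $u$. By Lemma~\ref{realize}, the pairs $(\partial W_0,\Lambda_0)$ and $(\partial W_1,\Lambda_1)$ are contactomorphic.

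By Lemma~\ref{sphere}, each $W_i$ fills $(S^3,\std)$, so it is deformation equivalent to the standard ball $B^4$. (This classical fact is also the case of Theorem~\ref{wendl} in which the page is a disk, where the only factorization is the empty one.) Carrying $\Lambda_i$ along the deformation by Gray stability, we may assume that $W_0=W_1=B^4$ and that $\Lambda_1=g(\Lambda_0)$ for a contactomorphism $g$ of $(S^3,\std)$.

The complement of a point in $S^3$ is the standard contact $\mathbb R^3$, so $\Lambda_0$ lies in a Darboux ball. Any two contact embeddings of a Darboux ball in a connected contact manifold are contact isotopic, by the contact disk theorem \cite[Theorem 2.6.7]{Ge}. Applying this to the inclusion and to $g$, we see that $\Lambda_0$ and $\Lambda_1$ are Legendrian isotopic. Hence $X_0$ and $X_1$ are deformation equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
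The structure $\xi$ is the Legendrian surgery on $S_+S_-(K)$, where $K=S_+^{r-1}S_-^{s-1}(O)$ for some $r,s\geq1$. We saw that $K$ lies on a planar page, so Theorem~\ref{general} settles the case of Stein and strong fillings. Since $H^2(L(p,1);\mathbb R)=0$, the symplectic form of a weak filling is exact near the boundary. Such a filling can be deformed to a strong one \cite[Proposition 4.1]{El2}, \cite{OO}.
\end{proof}

\begin{remark}
The opposite signs of the two stabilizations enter only through \eqref{sides}, and they are needed. If $O$ is stabilized twice with the same sign, the monodromy of the surgery is the product of the four boundary twists of a four-holed sphere. The lantern relation refactors it with no boundary twist at all. This is the source of the second filling of the universally tight $L(4,1)$ \cite{McD,PV}.
\end{remark}

\section{Concluding remarks}

The proof never determines the knot type of $\Lambda_i$. The filling is identified only afterwards: being unique, it must be the trace of the original Legendrian surgery. For $L(p,1)$ this is the disk bundle over $S^2$ with Euler number $-p$. In the same way, we have not classified the positive factorizations of $\Phi$. For that finer question one still needs arguments on the page, such as those of \cite{Ka,KL}.

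Planarity is used in Theorem~\ref{wendl} and again in Lemma~\ref{twist}, where it makes the variation additive and lets homology detect a boundary-parallel curve. Our argument therefore does not reach knots on pages of higher genus, which are covered by \cite{CM}.

\begin{thebibliography}{KMOS}

\bibitem[AO]{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. 5 (2001), 319--334.

\bibitem[CL]{CL} A. Christian and Y. Li, \emph{Some applications of Menke's JSJ decomposition for symplectic fillings}, arXiv:2006.16825.

\bibitem[CM]{CM} A. Christian and M. Menke, \emph{A JSJ-type decomposition theorem for symplectic fillings}, arXiv:1807.03420.

\bibitem[El1]{El1} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. 151 (1990), 45--67.

\bibitem[El2]{El2} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004), 277--293.

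\bibitem[EF]{EF} Y. Eliashberg and M. Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009), 77--127.

\bibitem[Et1]{Et1} J. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004), 4255--4267.

\bibitem[Et2]{Et2} J. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5 (2006), 103--141.

\bibitem[ER]{ER} J. Etnyre and A. Roy, \emph{Symplectic fillings and cobordisms of lens spaces}, arXiv:2006.16687.

\bibitem[Ge]{Ge} H. Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem[Gi1]{Gi1} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem[Gi2]{Gi2} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), vol. II, 405--414.

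\bibitem[GP]{GP} E. Giroux and J. Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017), 963--997.

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem[HT]{HT} H. Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. 2 (2002), 1155--1178.

\bibitem[Ho]{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem[Ka]{Ka} A. Kaloti, \emph{Stein fillings of planar open books}, arXiv:1311.0208.

\bibitem[KL]{KL} A. Kaloti and Y. Li, \emph{Stein fillings of contact 3-manifolds obtained as Legendrian surgeries}, arXiv:1307.4726.

\bibitem[KMOS]{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007), 457--546.

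\bibitem[LVW]{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I: Geometric constructions}, arXiv:1810.12017.

\bibitem[Ma]{Ma} D. Margalit, \emph{A lantern lemma}, Algebr. Geom. Topol. 2 (2002), 1179--1195.

\bibitem[McD]{McD} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem[OO]{OO} H. Ohta and K. Ono, \emph{Simple singularities and topology of symplectically filling 4-manifold}, Comment. Math. Helv. 74 (1999), 575--590.

\bibitem[Pl]{Pl} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. 11 (2004), 547--561.

\bibitem[PV]{PV} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open books, monodromy factorizations and symplectic fillings}, Geom. Topol. 14 (2010), 2077--2101.

\bibitem[Wei]{Wei} A. Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. 20 (1991), 241--251.

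\bibitem[We]{We} C. Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. 151 (2010), 337--384.

\end{thebibliography}

\end{document}
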